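\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{Cactus}{Theorem \ref{cactus}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\newcommand{\mainstatement}{Let $\Gamma$ be a connected graph with more than one end. Then there are a cactus $\cC$ and a map $f$ from the ends of $\Gamma$ to the vertices and ends of $\cC$ with the following properties.
\begin{enumerate}
\item The image of $f$ contains every end and every end vertex of $\cC$.
\item There is a bijection $g$ from the equivalence classes of minimal cuts of $\Gamma$ to the equivalence classes of minimal edge cuts of $\cC$, such that $K$ separates two ends $e_1,e_2$ if and only if $g([K])$ separates $f(e_1),f(e_2)$.
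\item Each equivalence class of minimal edge cuts of $\cC$ is a single cut, unless it consists of the two pairs of edges at a vertex which lies on exactly two cycles and is not in the image of $f$.
\item The group $\mathrm{Aut}(\Gamma)$ acts on $\cC$, and $f,g$ are equivariant.
\end{enumerate}}

\begin{document}

\title{A short proof of the cactus theorem for end cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evangelidou and Papasoglu showed that the minimal edge cuts separating the ends of a graph are encoded by a cactus. We give here a short, self-contained proof, which works with partitions of the set of ends and uses neither Menger's theorem nor pretrees. We also show that two clauses of the original statement fail for some graphs, and we recover them for every graph for which they can hold.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

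The smallest cuts of a graph can often be displayed in a much simpler graph. Results of this kind are used in network theory, where one wants to list all such cuts, and in group theory, where one wants an action on a tree.

For finite graphs the basic result is the theorem of Dinits, Karzanov and Lomonosov \cite{DKL}, which represents the minimal edge cuts by a cactus. Fleiner and Frank \cite{FF} gave a quick proof by induction. Cuts separating a given finite set of terminals are treated in \cite{DV}, \cite{BP}, and abstract families of partitions of a finite set in \cite{DN}.

For infinite graphs the subject goes back to Stallings \cite{St} and Dunwoody \cite{D2}, who obtained trees from invariant families of cuts separating ends. Evangelidou and Papasoglu \cite{EP} showed that the family of all minimal end cuts is encoded by a cactus. They arrange crossing cuts into cyclic subgraphs, use Menger's theorem to prove that maximal such subgraphs exist and are unique, and assemble these into a pretree. Wilkes \cite{Wi} deduced their result from a more general one on vertex cuts, proved by means of half-cuts, axioms for cyclic order and pretrees.

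In this paper we give a shorter proof. After four elementary lemmas we forget the graph and keep only the partitions of its ends. The circular structure then comes from three applications of submodularity (Lemma \ref{ring}), and its uniqueness from the inequality $4n>3n$ (Lemma \ref{four}). We never have to compare equivalent cuts or to locate a cycle inside the graph.

The plan of inserting cycles into the tree of uncrossed cuts comes from the finite theory, see in particular \cite{DN}. Enlarging a cyclic arrangement by a cut that crosses one of its parts is an idea present in \cite{DKL} and \cite{EP}. The auxiliary lemmas are mostly standard. We indicate their sources below and prove all of them.

Let $\Gamma=(V,E)$ be a connected graph. Multiple edges and vertices of infinite degree are allowed. Two rays belong to the same \emph{end} if no finite set of edges separates a tail of one from a tail of the other. We write $\cE$ for the set of ends of $\Gamma$. An end \emph{lies in} a set of vertices if each of its rays has a tail there. An \emph{end cut} is a finite set of edges separating some two ends, and a \emph{minimal cut} is an end cut of least cardinality. Two minimal cuts are \emph{equivalent} if they separate the same pairs of ends, and $[K]$ denotes the class of $K$. If $\Gamma$ has at most one end there is nothing to encode, so we assume that it has more.

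A \emph{cactus} is a connected graph $\cC$ in which distinct cycles share at most one vertex; two parallel edges count as a cycle. A vertex $v$ is an \emph{end vertex} if $\cC-v$ is connected. A \emph{minimal edge cut} of $\cC$ is a disconnecting set of edges of least cardinality. Given a map $f$ from $\cE$ to the vertices and ends of $\cC$, we call two minimal edge cuts \emph{equivalent} if they separate the same pairs of points of $f(\cE)$. Our aim is the following theorem.

\begin{Cactus}
\mainstatement
\end{Cactus}

The statement in \cite{EP} (we refer to the arXiv version) asks for two further things: that the values of $f$ be only ends and end vertices, and that the exception in (3) never occur. Neither can be guaranteed, whichever cactus one uses, as Example \ref{eight} shows. So Theorem \ref{cactus} is a corrected form of that statement. Nothing is lost in the correction: by Proposition \ref{sharp} our construction yields the original statement for every graph for which it is true. Repeated cuts as in (3) are familiar in the finite case \cite{BP}, and the main theorem of \cite{Wi} also uses equivalence classes on both sides.

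The proof occupies sections \ref{nested} and \ref{cuts}. Section \ref{gen} is not needed for it.

\section{Nested families}\label{nested}

Let $X$ be a set and write $A^c=X\setminus A$. We say that $A$ \emph{splits} $B$ if $B$ meets both $A$ and $A^c$. The sets $A,B$ \emph{cross} if $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ are all non-empty.

A \emph{half-tree} of a tree $T$ is a component of $T$ minus an edge, taken together with the ends lying in it. The \emph{branches} at a vertex $t$ are the half-trees given by the components of $T-t$. If $f$ maps $X$ to the vertices and ends of $T$, the \emph{star} of $t$ is the family of preimages of the branches at $t$.

The next lemma is a version of Dunwoody's structure tree \cite{D1}.

\begin{Lem}\label{tree}
Let $\cN$ be a non-empty family of non-empty proper subsets of $X$, closed under complements. Assume that no two members cross, and that only finitely many members lie between any two given ones. Then there are a tree $T$ and a map $f$ from $X$ to the vertices and ends of $T$ such that:

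a. $H\mapsto f^{-1}(H)$ is a bijection from the half-trees of $T$ to $\cN$.

b. Each $A\in\cN$ belongs to exactly one star. The other members of this star are the maximal members of $\cN$ properly contained in $A^c$.

c. The group of permutations of $X$ preserving $\cN$ acts on $T$, and $f$ is equivariant.
\end{Lem}

\begin{proof}
Fix $N\in\cN$ and let $\cL$ consist of the members of $\cN$ contained in $N$ or in $N^c$. Since nothing crosses, $\cL$ contains exactly one set from each pair $\{A,A^c\}$ in $\cN$ other than $\{N,N^c\}$, and two members of $\cL$ are either disjoint or comparable. So the members of $\cL$ containing a given one form a finite chain. Take $\cL$ as the vertex set of $T$. Join $N$ to $N^c$, and join every other $A\in\cL$ to the least member of $\cL$ properly containing it. This is a tree, and the members of $\cL$ contained in $A$ span a half-tree $H_A$.

For $x\in X$ the members of $\cL$ containing $x$ form a path descending from $N$ or $N^c$. Let $f(x)$ be its last vertex if it is finite, and its end otherwise. Then $f^{-1}(H_A)=A$, and the opposite half-tree has preimage $A^c$. This proves a.

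Two half-trees are comparable, or are disjoint, or cover $T$. In the last two cases their preimages are incomparable, as $\emptyset,X\notin\cN$. So the bijection in a preserves inclusion in both directions. Part b follows, since it holds for half-trees and branches.

By b, a permutation preserving $\cN$ permutes the stars. Vertices correspond bijectively to stars, and two vertices are adjacent exactly when their stars contain complementary sets. So we get an action on $T$ for which the bijection in a is equivariant. A vertex or end is determined by the half-trees containing it, hence $f$ is equivariant too.
\end{proof}

\section{Cut sets}\label{cuts}

For $W\subset V$ let $\delta W$ be the set of edges between $W$ and $V\setminus W$, and let $\cE(W)$ be the set of ends lying in $W$. On sets with $\delta W$ finite, the map $W\mapsto\cE(W)$ respects intersections, unions and complements. Let $n\geq1$ be the cardinality of a minimal cut. If $\emptyset\neq\cE(W)\neq\cE$ then $|\delta W|\geq n$, and we call $W$ \emph{tight} if equality holds.

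\subsection{Equivalent cuts}

The minimal cuts are exactly the sets $\delta W$ with $W$ tight: given a minimal cut $K$, take for $W$ a component of $\Gamma-K$ containing an end. The complement of a tight set is tight. Moreover a tight set $W$ spans a connected subgraph. Indeed a component $W'$ containing an end has $\delta W'\subset\delta W$, so $\delta W'=\delta W$ by minimality, and a further component would have no edge leaving it. We set
$$\cS=\{\cE(W): W\text{ is tight}\}.$$
The equivalence classes of minimal cuts correspond bijectively to the partitions $\{A,A^c\}$ of $\cE$ with $A\in\cS$.

\begin{Lem}\label{submod}
Let $U,W$ be tight, $A=\cE(U)$ and $B=\cE(W)$. If $A\cap B\neq\emptyset$ and $A\cup B\neq\cE$, then $U\cap W$ and $U\cup W$ are tight. In particular $A\cap B,\ A\cup B\in\cS$.
\end{Lem}

\begin{proof}
Counting each edge on both sides gives the submodular inequality
$$|\delta(U\cap W)|+|\delta(U\cup W)|\leq|\delta U|+|\delta W|=2n.$$
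Both terms on the left are at least $n$.
\end{proof}

Part a of the next lemma, and its proof, are due to Thomassen and Woess \cite{TW}. An argument like that of part b is used for crossing vertex cuts in \cite{Wi}.

\begin{Lem}\label{finite}
a. Two given vertices are separated by only finitely many minimal cuts.

b. If $A,B\in\cS$, only finitely many members of $\cS$ cross $A$, and only finitely many lie between $A$ and $B$.
\end{Lem}

\begin{proof}
Both sides of a minimal cut are connected. So if it separates $u$ from $v$, no proper subset of it does. We show by induction on $k$ that in any graph only finitely many sets $K$ of $k$ edges have this property. This is clear if $k=0$ or if no path joins $u$ to $v$. Otherwise fix such a path. Then $K$ contains one of its finitely many edges, and after this edge is deleted from the graph the rest of $K$ has the same property. This proves a.

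For b it suffices to show that there are finitely many $D\in\cS$ such that $A$ splits $D$ and $B$ splits $D^c$. Indeed this holds if $A\subsetneq D\subsetneq B$, and it holds with $B=A$ if $D$ crosses $A$. Write $A=\cE(U)$, $B=\cE(U')$, $D=\cE(W)$ with $U,U',W$ tight. The connected set $W$ meets both $U$ and its complement, so it contains an endpoint of an edge of $\delta U$. Likewise $V\setminus W$ contains an endpoint of an edge of $\delta U'$. So $\delta W$ separates one of finitely many pairs of vertices, and a applies.
\end{proof}

\begin{Lem}\label{chain}
If $A_1\supsetneq A_2\supsetneq\cdots$ are in $\cS$, then $\bigcap A_i\neq\emptyset$.
\end{Lem}

\begin{proof}
Choose tight sets $W_i$ with $\cE(W_i)=A_i$. By Lemma \ref{submod} we may replace $W_i$ by $W_1\cap\dots\cap W_i$, so we assume that they decrease. The cuts $\delta W_i$ are distinct, and a vertex of $W_i$ is separated by $\delta W_i$ from a fixed vertex outside $W_1$. So by Lemma \ref{finite} each vertex lies in only finitely many $W_i$. Pick $u_i\in W_i$ and join $u_i$ to $u_{i+1}$ by a path in $W_i$. We obtain an infinite walk which visits each vertex finitely often, and so contains a ray. This ray has a tail in every $W_i$.
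\end{proof}

\subsection{Crossing cuts}

The following lemma says that $\cS$ is weakly compatible in the sense of Bandelt and Dress \cite{BD}. Wilkes \cite{Wi} proves its analogue for vertex cuts by a similar count.

\begin{Lem}\label{four}
There are no distinct ends $e_0,e_1,e_2,e_3$ and sets $A_1,A_2,A_3\in\cS$ with $A_i\cap\{e_0,e_1,e_2,e_3\}=\{e_0,e_i\}$ for $i=1,2,3$.
\end{Lem}

\begin{proof}
Suppose that there are, and write $A_i=\cE(W_i)$ with $W_i$ tight. Label each vertex by the word in $\{0,1\}^3$ that records which $W_i$ contain it. Let $U_0,U_1,U_2,U_3$ be the sets of vertices labelled $111$, $100$, $010$, $001$. Then $e_j$ lies in $U_j$, so $|\delta U_j|\geq n$.

An edge belongs to at most two of the $\delta U_j$. If it belongs to one, it is in some $\delta W_i$. If it belongs to two, it is in two of the $\delta W_i$, as any two of the four words differ in two places. Hence
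$$4n\leq\sum_j|\delta U_j|\leq\sum_i|\delta W_i|=3n,$$
a contradiction.
\end{proof}

\begin{Def}
A member of $\cS$ is \emph{isolated} if it crosses no member of $\cS$. We denote the family of isolated members by $\cN$.
\end{Def}

\subsection{Cyclic partitions}

\begin{Def}
A \emph{cyclic partition} is a partition of $\cE$ into $m\geq4$ non-empty sets $P_i$, $i\in\mathbb Z_m$, called \emph{beads}, such that $P_i\cup P_{i+1}\in\cS$ for all $i$. An \emph{arc} is a union of $k$ consecutive beads, where $1\leq k\leq m-1$. It is \emph{proper} if $2\leq k\leq m-2$. A \emph{ring} is a cyclic partition whose beads are all isolated.
\end{Def}

Every arc belongs to $\cS$. For $k\geq2$ this follows from Lemma \ref{submod} by induction on $k$, and for $k=1$ by taking complements. A proper arc is crossed by every arc which starts in its interior and stops in the interior of its complement. There are $(k-1)(m-k-1)\geq m-3$ of these. In particular a proper arc is not isolated.

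\begin{Lem}\label{ring}
Every $A\in\cS$ which is not isolated is an arc of a ring.
\end{Lem}

\begin{proof}
If $B\in\cS$ crosses $A$, then $A\cap B$, $A\cap B^c$, $A^c\cap B^c$, $A^c\cap B$ is a cyclic partition with $A$ as a proper arc. Among all cyclic partitions with $A$ as a proper arc choose one with $m$ largest. This is possible because $m-3$ is at most the number of members of $\cS$ crossing $A$, which is finite.

Suppose that some $D\in\cS$ crosses a bead, say $P_0$. Then $D$ splits $P_0^c$, so it separates some $x\in P_1$ from some $y\notin P_0\cup P_1$. Replacing $D$ by $D^c$ if necessary, we have $x\in D$ and $y\notin D$. Put $P'=P_0\setminus D$ and $P''=P_0\cap D$. The sets $D$, $P_0\cup P_1$ and $P_1$ all contain $x$ and miss $y$, so two applications of Lemma \ref{submod} give
$$P''\cup P_1=\bigl(D\cap(P_0\cup P_1)\bigr)\cup P_1\in\cS.$$
The sets $P_{-1}\cup P_0$ and $(P''\cup P_1)^c$ both contain $P_{-1}$ and miss $P_1$, so a third application gives
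$$P_{-1}\cup P'=(P_{-1}\cup P_0)\cap(P''\cup P_1)^c\in\cS.$$
Also $P'\cup P''=P_0\in\cS$. Therefore $\dots,P_{-1},P',P'',P_1,\dots$ is a cyclic partition with $m+1$ beads and with $A$ as a proper arc. This contradicts the choice of $m$.
\end{proof}

It follows that $\cN$ is not empty. By Lemma \ref{finite} we may apply Lemma \ref{tree} to $\cN$, with $X=\cE$. Let $T$ and $f$ be the resulting tree and map.

\begin{Lem}\label{star}
The set of beads of a ring is the star of a vertex of $T$, and it determines the cyclic order of the ring up to reversal.
\end{Lem}

\begin{proof}
We claim that a union $D$ of beads which belongs to $\cS$ is an arc. If not, there are four beads, in cyclic order, which lie alternately in $D$ and in $D^c$. Pick ends $e_0,e_1,e_2,e_3$ in them. Then $D$ meets these four in $\{e_0,e_2\}$, while suitable arcs meet them in $\{e_0,e_1\}$ and $\{e_0,e_3\}$. This contradicts Lemma \ref{four}. In particular two beads are consecutive exactly when their union is in $\cS$, which proves the second assertion.

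Now let $D\subsetneq P_0^c$ be isolated. If $D$ splits a bead $P_i$ then $D\subset P_i$, since these two sets do not cross and both miss $P_0$. Otherwise $D$ is an arc of at most $m-2$ beads, and being isolated it is a single bead. So the maximal members of $\cN$ properly contained in $P_0^c$ are the beads other than $P_0$. The first assertion follows from Lemma \ref{tree}b.
\end{proof}

We can now construct the cactus. Colour a vertex of $T$ black if its star is the set of beads of a ring, and white otherwise. Subdivide each edge whose endpoints have the same colour by a new vertex of the other colour, and call the resulting tree $T'$. At a black vertex $b$ of $T'$ the preimages of the branches partition $\cE$: they are the beads of a ring or, if $b$ is new, two complementary members of $\cN$. In particular no value of $f$ is black.

The vertices of $\cC$ are the white vertices of $T'$. For each black vertex $b$ we join the neighbours of $b$ by a cycle $Z_b$, in the cyclic order of the ring. If $b$ is new, $Z_b$ consists of two parallel edges, to which we give opposite orientations.

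The graph $\cC$ is connected. Deleting the edges of $Z_b$ leaves one component for each branch at $b$, and each component contains just one vertex of $Z_b$. So a path which leaves $Z_b$ never returns to it, and the $Z_b$ are the only cycles. Two of them share at most one vertex, as $T'$ is a tree. Thus $\cC$ is a cactus, its minimal edge cuts are the pairs of edges on a common $Z_b$, and its end vertices are the leaves of $T'$, that is, of $T$.

Since each $Z_b$ is finite, a ray of $\cC$ runs through infinitely many of them and so traces a ray of $T'$. Every end of $T'$ arises in this way. If two rays trace the same end, they have tails in a connected union of cycles avoiding any given finite set of edges. If they trace different ends, they are separated by the edges of some $Z_b$. So we identify the ends of $\cC$ with those of $T'$ and of $T$, and we regard $f$ as a map to the vertices and ends of $\cC$.

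\begin{Thm}\label{cactus}
\mainstatement
\end{Thm}

\begin{proof}
(1) A leaf of $T$ is a half-tree, so its preimage is not empty. An end of $T$ is the intersection of a strictly decreasing sequence of half-trees, so its preimage is not empty by Lemma \ref{chain}.

(2) A pair of edges of $Z_b$ divides the branches at $b$ into two sets of consecutive branches. So it induces, through $f$, a partition $\{A,A^c\}$ of $\cE$ with $A\in\cS$. Every $A\in\cS$ occurs. If $A$ is not isolated this follows from Lemmas \ref{ring} and \ref{star}. If $A$ is isolated, the partition is induced by an edge of $T'$. This edge has a black endpoint $b$, so $A$ or $A^c$ is the preimage of a branch at $b$. We let $g([K])$ be the class of cuts of $\cC$ inducing the same partition as $K$.

(3) Suppose that two distinct cuts, on $Z_b$ and $Z_{b'}$, induce the same partition. All branches have non-empty preimages, so $b\neq b'$. View the sides of the two cuts as unions of branches at $b$ and at $b'$. Let $S$ be the side of the first which misses $b'$, and $S'$ the side of the second which misses $b$. They are disjoint, so their preimages are the two parts of the partition. Hence $f(\cE)\subset S\cup S'$, and all edges of the path from $b$ to $b'$ in $T'$ induce this same partition. By Lemma \ref{tree}a they come from a single edge of $T$. So the path is $b,v,b'$ with $v$ a new white vertex. As $f(\cE)\subset S\cup S'$, the side $S$ contains every branch at $b$ except the one containing $v$, and similarly for $S'$. Thus the two cuts are the two pairs of edges at $v$. Since $Z_b$ has length at least 4, the first cut determines $v$, so its class has no third member.

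(4) An automorphism of $\Gamma$ permutes $\cE$ and preserves $\cS$, hence also $\cN$ and the set of rings. By Lemmas \ref{tree}c and \ref{star} the group acts on $T'$, preserving the colours and, up to reversal, the cyclic orders. So it acts on $\cC$, where on cycles of length 2 we require that the orientations be preserved. The map $f$ is equivariant by Lemma \ref{tree}c, and therefore so is $g$.
\end{proof}

\section{Examples and generalizations}\label{gen}

We now compare Theorem \ref{cactus} with the statement in \cite{EP}. Let $\cC^*$ be any cactus and $f^*$ any map from $\cE$ to its vertices and ends. We say that $(\cC^*,f^*)$ \emph{encodes} $\Gamma$ if the partitions of $\cE$ induced by the minimal edge cuts of $\cC^*$ are exactly the $\{A,A^c\}$ with $A\in\cS$. The statement in \cite{EP} requires an encoding such that
\begin{enumerate}
\item[(I)] every value of $f^*$ is an end or an end vertex;
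\item[(II)] distinct minimal edge cuts induce distinct partitions.
\end{enumerate}

Suppose that $(\cC^*,f^*)$ encodes $\Gamma$ and that some two members of $\cS$ cross. Two separating edges never induce crossing partitions, so $\cC^*$ has no separating edge. Its minimal edge cuts are then the pairs of edges on a common cycle. Pairs on different cycles have disjoint sides, so crossing partitions come from the same cycle. We also have:
\begin{enumerate}
\item[$(*)$] If $f^*(e)$ is an end or an end vertex, and $A,B\in\cS$ miss $e$, then some $D\in\cS$ contains $e$ and misses $A\cup B$.
\end{enumerate}
For an end vertex use the two edges at that vertex. For an end use a pair of edges which cuts off a tail of one of its rays from the four edges inducing $A$ and $B$.

\begin{Ex}\label{eight}
Take two 4-cycles with exactly one common vertex $o$. Form $\Gamma_7$ by attaching at each of the seven vertices a ray with all edges tripled. Form $\Gamma_6$ in the same way, but with no ray at $o$. In both graphs the minimal cuts are the twelve pairs of edges on a common 4-cycle, and some of them cross.

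No encoding of $\Gamma_7$ satisfies (I). Let $e$ be the end attached at $o$, and let $A,B$ be the sets of the three other ends on each of the two cycles. Then $(*)$ would give $\{e\}\in\cS$, which is false.

No encoding of $\Gamma_6$ satisfies (II). The two pairs of edges at $o$ are equivalent, so there are eleven classes of minimal cuts, four of which are not isolated. Under (II) a cycle of length $m\geq4$ in $\cC^*$ accounts for exactly $m(m-3)/2$ of these four, and shorter cycles account for none. So $\cC^*$ would have two cycles of length 4, and hence at least twelve minimal edge cuts.
\end{Ex}

\begin{Prop}\label{sharp}
a. If no two members of $\cS$ cross, the statement in \cite{EP} holds for a cactus obtained from $T$ by attaching cycles of length 2.

b. If two members of $\cS$ cross and some encoding of $\Gamma$ satisfies (I), respectively (II), then so does the encoding $(\cC,f)$ of Theorem \ref{cactus}.
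\end{Prop}

\begin{proof}
a. Here $\cS=\cN$. To each vertex $t\in f(\cE)$ which is not a leaf attach a new vertex by two parallel edges, and send $f^{-1}(t)$ to the new vertex instead. The minimal edge cuts of this cactus are the single edges of $T$. They correspond bijectively to the classes of minimal cuts by Lemma \ref{tree}a. By the proof of Theorem \ref{cactus}(1), the new map is onto the ends and end vertices. The action on $T$ extends as before.

b. Let $(\cC^*,f^*)$ be an encoding. Suppose that $f(e)=t$ is a vertex other than an end vertex. Then there are two branches at $t$ in $T'$, with preimages $A,B\in\cS$ which miss $e$. The side containing $t$ of any minimal edge cut of $\cC$ contains all branches at $t$ but one. So every $D\in\cS$ containing $e$ contains $A$ or $B$. By $(*)$, $f^*$ does not satisfy (I).

Suppose now that $(\cC,f)$ does not satisfy (II). By the proof of Theorem \ref{cactus}(3) two black vertices of $T$ are adjacent, so there is a set $P$ such that both $P$ and $P^c$ are beads of rings. Then $P$ is the intersection of two crossing arcs, which split $P^c$. These are induced by pairs of edges on a single cycle $Z$ of $\cC^*$. So $\{P,P^c\}$ is induced by a pair on $Z$, and $P^c$ is split by a pair on $Z$. Symmetrically, $\{P,P^c\}$ is induced by a pair on a cycle $Z'$, and $P$ is split by a pair on $Z'$. If $Z=Z'$, some pair on $Z$ would split both $P$ and $P^c$, although $P$ is isolated. Hence $Z\neq Z'$, and $(\cC^*,f^*)$ does not satisfy (II).
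\end{proof}

Finally, Theorem \ref{cactus} contains the finite cactus theorems. Let $G$ be a finite connected graph and $Y$ a set of at least two of its vertices. Attach at each vertex of $Y$ a ray whose edges have multiplicity greater than the number of edges of $G$. The minimal cuts of the new graph are the smallest edge cuts of $G$ which separate two vertices of $Y$. We obtain the cactus for terminal cuts of \cite{DV}, \cite{BP} and, when $Y$ is the whole vertex set, that of \cite{DKL}.

\end{document}
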